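\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positivity tests in quantum cohomology]
{Positivity tests in the quantum cohomology rings of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rietsch, the totally positive part of the spectrum of the quantum cohomology ring of $Gr_d(n)$ is the locus where all Schubert classes are positive, and $d(n-d)$ of these inequalities already define it. We show that for $2\le d\le n/2$ it is defined by $10\log\log n+O(d\log d)$ Schubert inequalities. We then prove that more than $\frac{\log\log n}{4\log d}-2$ are always needed. So for every fixed $d\ge2$ the least number of inequalities has order exactly $\log\log n$.
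\end{abstract}
\maketitle

\section{Introduction}

The quantum cohomology ring of the Grassmannian $Gr_d(n)$ is the coordinate ring of a curve $\V_{d,n}$ of unipotent Toeplitz matrices. This is a theorem of Peterson, proved by Rietsch in \cite{Rie:Gr}. Rietsch also showed that the totally positive part of this curve is a single ray, and that the ray is the locus where all Schubert classes are positive. She then reduced the list of inequalities to the $d(n-d)$ rectangular classes, a case of the criterion of Berenstein and Zelevinsky \cite{BZ}, and remarked that this number is surprisingly large for a curve.

The description of total positivity by Schubert classes has since been carried over to partial flag varieties \cite{Rie:Fl} and to other Lie types \cite{Cheong,LR}; see \cite{CR} for a recent account. Karp \cite{Karp} identified the fiber of $\V_{d,n}$ over $q=1$ with the set of $\binom nd$ fixed points of the cyclic shift on the Grassmannian. The work closest to ours is Fraser's \cite{Fraser}. He constructs short positivity tests on the fixed loci of powers of the shift, and points out that one Pl\"ucker coordinate cannot separate the positive fixed point of the shift itself from the others. To our knowledge no general upper bound of smaller order than $d(n-d)$ was known, and no unbounded lower bound.

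In this paper we study the least number $\tau(d,n)$ of Schubert inequalities that define the totally positive part of $\V_{d,n}$. One has $\tau(d,n)=\tau(n-d,n)$ and $\tau(1,n)=1$, and for $2\le d\le n/2$ we prove
\begin{equation*}
\frac{\log\log n}{4\log d}-2\ <\ \tau(d,n)\ \le\ 10\log\log n+6d\log d+30d .
\end{equation*}
This determines the order of growth in $n$ for each $d$. The optimal dependence on $d$ remains open.

The double logarithm can be seen already for $d=2$. At a point with parameters $e^{\pm i\theta}$ the Schubert classes take the values $\sin(j\theta)/\sin\theta$. Suppose $N\theta$ is known to lie in a short interval $(0,\delta)$ modulo $2\pi$, and let $N=RM$. The two inequalities $\sin(M\theta)>0$ and $\sin((N-M)\theta)>0$ force $M\theta$ into $(0,\delta)$ as well. If $R\delta<2\pi$, then $M\theta$ must in fact lie in $(0,\delta/R)$. So two inequalities square the precision. The main point of the upper bound is that, for every $d$, four inequalities control all $d$ parameters at once in a similar way.

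Our tools are classical. We use the Routh--Hurwitz theorem and the Stieltjes moment problem. The idea of confining zeros to a sector by positivity of minors goes back to Schoenberg \cite{Sch}; see also \cite{HKK} and \cite{Karp}. The lower bound adapts to products of signs the simultaneous approximation argument that Hensley \cite{Hen} and Lagarias and Ziegler \cite{LZ} used for lattice polytopes with few interior points.

The paper is organized as follows. In Section~\ref{s:tests} we recall Rietsch's results and state Theorem~\ref{t:main}. In Section~\ref{s:Hurwitz} we use Hurwitz determinants to obtain a test of size $O(d\log n)$. For large $n$, Section~\ref{s:Hankel} locates a suitable power of the parameters with $O(d\log d)$ inequalities, and Section~\ref{s:roots} recovers the parameters from that power. The lower bound is proved in Section~\ref{s:lower}. Finally, Section~\ref{s:remarks} restates the result for the cyclic shift and says what is left open.

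\section{The variety $\V_{d,n}$ and its positivity tests}\label{s:tests}

\subsection{Preliminaries}
Let $1\le d<n$ and $c=n-d$. Logarithms are natural unless a base is shown, and $\arg$ takes values in $(-\pi,\pi]$. For a complex number, $x>0$ means that $x$ is real and positive. We write $E_k$, $H_k$ and $S_\la$ for the elementary, complete and Schur symmetric polynomials \cite{Mac}, and $\Sh(d,c)$ for the set of partitions inside a $d\times c$ box.

For an unordered tuple $z=(z_1,\dots,z_d)$ put $z^a=(z_1^a,\dots,z_d^a)$, and let $u(z)$ be the $n\times n$ upper triangular matrix with entries $E_{l-k}(z)$. Set
\begin{equation*}
\zeta=e^{2\pi i/n},\qquad I_0=\{-\tfrac{d-1}2,-\tfrac{d-1}2+1,\dots,\tfrac{d-1}2\},\qquad z^+=(\zeta^k)_{k\in I_0},
\end{equation*}
where $\zeta^k$ means $e^{2\pi ik/n}$. The totally positive part $\V_{d,n}(\R_{>0})$ consists of the matrices in $\V_{d,n}$, other than the identity, whose minors are all nonnegative. The following theorem contains all that we need to know about $\V_{d,n}$ and its Schubert classes $s_\la$.

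\begin{thm}[{\cite[Lemma 3.7, Theorem 8.4, Proposition 9.3]{Rie:Gr}}]\label{t:Rietsch}\
\begin{enumerate}
\item The variety $\V_{d,n}$ consists of the identity and the matrices $u(z)$ with $z_1,\dots,z_d$ distinct and nonzero and $z_1^n=\dots=z_d^n$. At $u(z)$ we have $q=(-1)^{d+1}z_1^n$ and $s_\la=S_\la(z)$ for $\la\in\Sh(d,c)$.
\item $\V_{d,n}(\R_{>0})=\{u(tz^+)\mid t>0\}$.
\item A point $u\in\V_{d,n}$ lies in $\V_{d,n}(\R_{>0})$ if and only if $s_\la(u)>0$ for all $\la\in\Sh(d,c)$. It is enough to check the $cd$ rectangular partitions.
\end{enumerate}
\end{thm}

\begin{defn}[Positivity tests]
A subset $\mathcal T\subset\Sh(d,c)$ is a \emph{positivity test} if
\begin{equation*}
\V_{d,n}(\R_{>0})=\{u\in\V_{d,n}\mid s_\la(u)>0\text{ for all }\la\in\mathcal T\}.
\end{equation*}
Here $u$ ranges over all complex points. Let $\tau(d,n)$ be the least size of a positivity test.
\end{defn}

\begin{thm}\label{t:main}
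Let $2\le d\le n/2$. Then
\begin{enumerate}
\item $\tau(d,n)\le 10\log\log n+6d\log d+30d$,
\item $\tau(d,n)>\dfrac{\log\log n}{4\log d}-2$.
\end{enumerate}
In particular $\tau(d,n)$ has order $\log\log n$ for each fixed $d\ge2$.
\end{thm}

Clearly $\tau(1,n)=1$, and the next lemma covers the range $d>n/2$. It rests on the duality of \cite[Lemma 4.4]{Rie:Gr}.

\begin{lem}\label{l:dual}
We have $\tau(d,n)=\tau(c,n)$, and $q=s_{(1^d)}s_{(c)}$ on $\V_{d,n}$.
\end{lem}

\begin{proof}
For $z$ as in Theorem~\ref{t:Rietsch}(1), let $z^\vee$ consist of the negatives of those $c$ solutions of $\omega^n=(-1)^{d+1}q$ that do not occur in $z$. Then
\begin{equation*}
\prod_k(1-z_kt)\prod_l(1+z^\vee_lt)=1+(-1)^dqt^n .
\end{equation*}
Hence $H_k(z)=E_k(z^\vee)$ for $k<n$, and $q=E_d(z)H_c(z)$. The Jacobi--Trudi identities give $S_\la(z)=S_{\la^t}(z^\vee)$ for $\la\in\Sh(d,c)$. So $z\mapsto z^\vee$ defines a bijection $\V_{d,n}\to\V_{c,n}$ that transposes Schubert classes. By Theorem~\ref{t:Rietsch}(3) it matches the totally positive parts.
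\end{proof}

\subsection{Alternants}
Call $z$ \emph{normalized} if its entries are distinct, $z_k^n=(-1)^{d+1}$ for all $k$, and $z_1\cdots z_d=1$. For $J=(j_1,\dots,j_d)\in\Z^d$ put
\begin{equation*}
D_J(z)=\det(z_k^{j_l})\big/\det(z_k^{l-1}).
\end{equation*}
The Vandermonde identity gives
\begin{equation}\label{e:sines}
D_J\big((z^+)^t\big)=\prod_{a<b}\frac{\sin(\pi t(j_b-j_a)/n)}{\sin(\pi t(b-a)/n)}
\end{equation}
for every integer $t$ such that $(z^+)^t$ has distinct entries.

We call $J$ \emph{admissible} if its entries are distinct modulo $n$, or equivalently if $D_J(z^+)\neq0$. Reducing the entries modulo $n$ and sorting them shows that then $D_J=\pm S_\la$ on normalized tuples, where the sign and $\la\in\Sh(d,c)$ depend only on $J$. Every $\la\in\Sh(d,c)$ arises from an increasing $J$ with entries in $[0,n-1]$.

\begin{defn}
A normalized $z$ \emph{passes} an admissible $J$ if $D_J(z)/D_J(z^+)>0$. It passes a set $\J$ of admissible tuples if it passes each of them.
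\end{defn}

So passing $J$ is a single Schubert inequality.

\begin{lem}\label{l:reduce}
If $z^+$ is the only normalized tuple passing $\J$, then $\tau(d,n)\le|\J|+2$.
\end{lem}

\begin{proof}
Take the partitions attached to $\J$, together with $(1^d)$ and $(c)$. Positivity of the last two gives $q>0$ and $z_1\cdots z_d>0$. So $q^{-1/n}z$ is normalized. It passes $\J$ since Schur polynomials are homogeneous.
\end{proof}

\section{Hurwitz determinants}\label{s:Hurwitz}

Consider $P(t)=\prod_k(t+x_k)$, where $x\in\C^d$. Its Hurwitz determinants are
\begin{equation*}
\Delta_k=\det\big(E_{2a-b}(x)\big)_{a,b=1}^k=S_{(k,k-1,\dots,1)}(x),\qquad 1\le k\le d,
\end{equation*}
the second equality being the dual Jacobi--Trudi identity. We put $\Delta_0=1$. Note that $\Delta_d=E_d(x)\Delta_{d-1}$.

\medskip
\noindent\emph{Routh--Hurwitz Theorem} (\cite[Chapter XV, \S6]{Gant}). Suppose that $P$ is real and all $\Delta_k$ are nonzero. Then no $x_k$ lies on the imaginary axis, and the number of $k$ with $\re x_k<0$ is the number of sign changes in $1,\Delta_1/\Delta_0,\dots,\Delta_d/\Delta_{d-1}$.
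\medskip

If all $\Delta_k$ are real and nonzero, then $P$ is automatically real. Indeed, Routh's algorithm starts with the parts $P_0=t^d+E_2t^{d-2}+\cdots$ and $P_1=E_1t^{d-1}+\cdots$ of $P$. It produces relations $P_{k-1}=r_ktP_k+P_{k+1}$ with $P_{d+1}=0$, where $P_k$ has degree $d-k$ and leading coefficient $\Delta_k/\Delta_{k-1}$ for $1\le k\le d$. So the constant $P_d$ and all the $r_k$ are real, and hence so are all the $P_k$.

\begin{defn}
For $0\le k<d$ let
\begin{equation*}
J_k=(0,1,\dots,d-k-1,\ d-k+1,d-k+3,\dots,d+k-1).
\end{equation*}
For $a\ge1$ with $n/\gcd(a,n)>2d-2$ let $\mathcal H(a)=\{aJ_0,\dots,aJ_{d-1}\}$. These tuples are admissible, as the entries of $J_k$ lie in $[0,2d-2]$.
\end{defn}

\begin{lem}\label{l:Hurwitz}
Let $z$ be normalized and pass $\mathcal H(a)$. Then the entries of $z^a$ are distinct, are permuted by complex conjugation, and avoid the imaginary axis. As many of them have negative real part as in $(z^+)^a$.
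\end{lem}

\begin{proof}
The entries are distinct since $D_{aJ_0}(z)\ne0$. For $x=z^a$ we have $\Delta_k=D_{aJ_k}(z)/D_{aJ_0}(z)$ if $k<d$, and $\Delta_d=\Delta_{d-1}$. So each $\Delta_k$ is a positive multiple of its value for $(z^+)^a$, which is real and nonzero. Now apply the two facts above.
\end{proof}

\begin{prop}\label{p:logn}
For $1\le d\le n/2$ we have $\tau(d,n)\le(d+1)\lceil\log_2n\rceil$.
\end{prop}

\begin{proof}
We use induction on $n$, and may assume $d\ge2$. Put $\ell=\lceil\log_2n\rceil$.

Suppose first that $n$ is even. A normalized $z$ passing $\mathcal H(1)$ has $\re z_k>0$ for all $k$, since $z^+$ has. So $z$ is determined by $z^2$, which has distinct entries. If $d=n/2$, then $z^2$ consists of all $d$-th roots of $(-1)^{d+1}$, and $z=z^+$. If $d<n/2$, then $z^2$ is normalized for the pair $(d,n/2)$, and $(z^+)^2$ is the positive tuple for that pair. We have $D_J(z^2)=D_{2J}(z)/D_{2J_0}(z)$ and $2J_0=J_{d-1}$. Thus we can add the tuples $2J$, with $J$ running through a smallest test for $(d,n/2)$, to force $z=z^+$. Since $J_0$ is always passed, Lemma~\ref{l:reduce} gives
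\begin{equation*}
\tau(d,n)\le d+1+\tau(d,n/2).
\end{equation*}
The claim follows by induction and Lemma~\ref{l:dual}.

Now let $n$ be odd, and let $z$ pass $\mathcal H(2^k)$ for $0\le k<\ell$. By a root we mean a solution of $\omega^n=(-1)^{d+1}$. Put $\theta=\pi d/n$. The roots in $z^+$ are those with $|\arg\omega|<\theta$, and for every root $|\arg\omega|$ differs from $\theta$ by at least $\pi/n$. Let $Z_k$ be the interval of the form $[l\pi/2^k,(l+1)\pi/2^k]$, $l\in\Z$, that contains $\theta$.

We claim that, for $k\le\ell$, the tuples $z$ and $z^+$ contain the same roots among those with $|\arg\omega|\notin Z_k$. This is trivial for $k=0$. Assume it for some $k<\ell$. The function $\cos(2^k\phi)$ changes sign on $Z_k$ exactly at the midpoint, which is not a multiple of $\pi/n$. Both tuples have $d$ entries, so Lemma~\ref{l:Hurwitz} shows that they have equally many entries over each half of $Z_k$. Over the half that does not contain $\theta$, the tuple $z^+$ contains either every root or none. Since $z$ has distinct entries, it agrees with $z^+$ there. This proves the claim for $k+1$.

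As $Z_\ell$ is shorter than $\pi/n$, no root lies over it. So $z=z^+$, and $\tau(d,n)\le d\ell+2\le(d+1)\ell$.
\end{proof}

\section{Hankel determinants and a first approximation}\label{s:Hankel}

From now on $2\le d\le n/2$. We use the following classical fact.

\medskip
\noindent\emph{Truncated Stieltjes Problem} (see \cite{CF}). Let $\mu_0,\dots,\mu_{d-1}$ be real. Suppose that the $d$ determinants
\begin{equation}\label{e:Hankel}
\Gamma_{s,\kappa}=\det(\mu_{a+b+\kappa})_{a,b=0}^{s-1},\qquad s\ge1,\quad\kappa\in\{0,1\},\quad 2s+\kappa\le d+1,
\end{equation}
are positive. Then $\mu_j=\int t^j\,d\mu(t)$ for $j<d$, where $\mu$ is a finitely supported positive measure on $[0,\infty)$.
\medskip

It is unnecessary to assume that the $\mu_j$ are real. The determinant with $2s-2+\kappa=j$ is linear in $\mu_j$ with coefficient $\Gamma_{s-1,\kappa}$, where $\Gamma_{0,\kappa}=1$, so reality follows by induction on $j$.

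\begin{lem}\label{l:Stieltjes}
Let $0<M<N$ be integers with $(d-1)N<n$. There is a set $\mathcal S(N,M)$ of at most $d+1$ admissible tuples with the following property. If a normalized $z$ is stable under conjugation, has $\re z_k^N>0$ for all $k$, and passes $\mathcal S(N,M)$, then for all $k,l$
\begin{equation*}
|\arg z_k^M|\le|\arg z_k^N|\qquad\text{and}\qquad|z_k^M-z_l^M|\le\sqrt2\,|z_k^N-z_l^N| .
\end{equation*}
\end{lem}

\begin{proof}
Put $x_k=z_k^N$, $w_k=z_k^{-M}$ and $P(t)=\prod_k(t+x_k)$. Assume that the $x_k$ are distinct, and define
\begin{equation*}
G_{jk}=\frac{(-x_k)^j}{\prod_{l\ne k}(x_l-x_k)},\qquad\mu_j=\sum_kG_{jk}w_k\qquad(0\le j<d).
\end{equation*}
Partial fractions give
\begin{equation}\label{e:pf}
\sum_k\frac{G_{jk}}{t+x_k}=\frac{t^j}{P(t)}.
\end{equation}
Letting $t\to\infty$ shows that $\sum_kG_{jk}$ is $0$ for $j<d-1$ and $1$ for $j=d-1$. For $s,\kappa$ as in \eqref{e:Hankel} let
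\begin{equation*}
J_{s,\kappa}=\big(0,N,\dots,(d-s-1)N,\ \kappa N-M,\dots,(\kappa+s-1)N-M\big).
\end{equation*}
Multiply the alternant matrix of $J_{s,\kappa}$ on the left by $G$. In the first $d-s$ columns of the product, the top $s$ rows vanish and the other rows form an antitriangular block with antidiagonal entries $\pm1$. The top $s$ rows of the last $s$ columns form the matrix in \eqref{e:Hankel}, up to signs of columns. The same computation for $NJ_0$ gives determinant $\pm1$. Therefore
\begin{equation}\label{e:ratio}
\Gamma_{s,\kappa}=\pm D_{J_{s,\kappa}}(z)/D_{NJ_0}(z),
\end{equation}
with a sign independent of $z$. Let $\mathcal S(N,M)$ consist of $NJ_0$ and the $J_{s,\kappa}$.

For $z=z^+$ the $x_k$ are distinct and different from $-1$, and $P>0$ on $[0,\infty)$. With $\beta=M/N$ we have
\begin{equation*}
w_k=x_k^{-\beta}=\frac{\sin\pi\beta}\pi\int_0^\infty\frac{t^{-\beta}\,dt}{t+x_k}.
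\end{equation*}
By \eqref{e:pf} the $\mu_j$ are then the moments of a positive multiple of $t^{-\beta}dt/P(t)$. So all $\Gamma_{s,\kappa}$ are positive at $z^+$. In particular the tuples in $\mathcal S(N,M)$ are admissible.

Now let $z$ be as in the lemma. The $x_k$ are distinct as $z$ passes $NJ_0$, and all $\Gamma_{s,\kappa}$ are positive by \eqref{e:ratio}. Choose a measure $\mu$ with moments $\mu_j$. Our hypotheses give $P>0$ on $[0,\infty)$, so $d\nu=P\,d\mu$ is a positive measure. Since $G$ is invertible, \eqref{e:pf} implies
\begin{equation*}
w_k=\int\frac{d\nu(t)}{t+x_k}.
\end{equation*}
The argument of $t+x_k$ lies between $0$ and $\arg x_k$. This gives the first inequality. It also shows that the integrand lies in a sector of opening less than $\pi/2$, so that $\int d\nu/|t+x_k|\le\sqrt2\,|w_k|=\sqrt2$. Finally $|t+x_l|\ge1$, and so
\begin{equation*}
|w_k-w_l|\le|x_k-x_l|\int\frac{d\nu(t)}{|t+x_k|\,|t+x_l|}\le\sqrt2\,|x_k-x_l| .\qedhere
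\end{equation*}
\end{proof}

\begin{defn}\label{d:K}
Let $Q=10^5d^4$ and suppose $n\ge Q$. Let $N_0$ be the power of $3$ with $Q\le n/N_0<3Q$. Write $n=KN_0+r$ with $0\le r<N_0$, so that $Q\le K<3Q$.
\end{defn}

\begin{prop}\label{p:approx}
Let $n\ge Q$. There is a set $\J_0$ of at most $4d\log_2d+23d$ admissible tuples with the following property. Any normalized $z$ passing $\J_0$ can be indexed as $(z_k)_{k\in I_0}$ so that $z_{-k}=\bar z_k$ and the angles $\al_k=\arg z_k^{N_0}$ satisfy
\begin{equation}\label{e:approx}
K\al_k+\arg z_k^r=2\pi k,\qquad|\al_k|\le\frac{\pi d}K,\qquad\Big|\al_k-\frac{2\pi k}K\Big|\le\frac{\pi d}{K^2}.
\end{equation}
\end{prop}

\begin{proof}
Let $b=\lceil(K+1)/(2d+2)\rceil$. As $K\ge Q$ we have $(2d-2)b<K$. Let $\J_0$ be the union of $\mathcal H(1)$, of the sets $\mathcal H(aN_0)$ where $a=b$ or $a<b$ is one of $1,2,4,\dots$, and of $\mathcal S(N_0,r)$ if $r>0$. Since $\log_2b<18.2+4\log_2d$, its size is at most $d+d(\log_2b+2)+d+1\le4d\log_2d+23d$.

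Let $z$ pass $\J_0$. It is stable under conjugation by Lemma~\ref{l:Hurwitz}. For the above $a$ we have $(2d-2)aN_0<n$, so $(z^+)^{aN_0}$ lies in the right half plane, and therefore $z^{aN_0}$ does too. For an entry $\omega$ of $z$ write $\al=\arg\omega^{N_0}$ and $\beta=\arg\omega^r$. If $|\al|<\pi/(2a)$ and $\cos(a'\al)>0$ with $a<a'\le2a$, then $|\al|<\pi/(2a')$. Starting from $a=1$ we obtain
\begin{equation*}
|\al|<\frac\pi{2b}\le\frac{\pi(d+1)}{K+1}.
\end{equation*}
By Lemma~\ref{l:Stieltjes}, or trivially if $r=0$, we have $|\beta|\le|\al|$. Thus $|K\al+\beta|<\pi(d+1)$. Since $\omega^n=(-1)^{d+1}$, it follows that $K\al+\beta=2\pi k$ for some $k\in I_0$.

Suppose that two different entries $\omega,\omega'$ give the same $k$. Then $\al\ne\al'$ by Lemma~\ref{l:Hurwitz}, and $|\beta-\beta'|=K|\al-\al'|$. This is impossible if $r=0$. If $r>0$, then $|\beta-\beta'|<\pi$ gives
\begin{equation*}
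|\omega^r-\omega'^r|\ge\tfrac2\pi K|\al-\al'|\ge\tfrac2\pi K|\omega^{N_0}-\omega'^{N_0}|,
\end{equation*}
contrary to Lemma~\ref{l:Stieltjes}. So $k$ indexes the entries of $z$, and conjugation replaces $k$ by $-k$. Finally $(K-1)|\al_k|\le2\pi|k|\le\pi(d-1)$, which gives the second relation in \eqref{e:approx}. The third follows because $|K\al_k-2\pi k|\le|\al_k|$.
\end{proof}

\section{Extracting roots with four inequalities}\label{s:roots}

We keep the notation of Definition~\ref{d:K}. If $d-1$ entries of a tuple $J$ are fixed, then $D_J(z)$ is a linear form in the remaining column of the alternant. Proposition~\ref{p:approx} lets us prescribe the coefficients of this form quite accurately.

\subsection{A linear form}
Put $p=\frac{d-1}2$ and $\eps=\frac1{100d^2}$. Call $k\in I_0$ \emph{inner} if $|k|<p$. Define $\gamma\in\C^{I_0}$ by
\begin{equation*}
\gamma_k=-\eps\quad\text{for inner $k$},\qquad\gamma_{\pm p}=\tfrac12\big((d-2)\eps\mp i\big).
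\end{equation*}
Then $\gamma_{-k}=\bar\gamma_k$, $\|\gamma\|_2\le1$ and $\|\gamma\|_1\le1.01$.

\begin{lem}\label{l:form}
There are distinct integers $j_0=0$ and $j_1,\dots,j_{d-2}\in[2N_0,n-2N_0]$ with the following property. If a normalized $z$ passes $\J_0$, then the solutions $\xi\in\C^{I_0}$ of
\begin{equation*}
\sum_{k\in I_0}\xi_kz_k^{j_l}=0\qquad(0\le l\le d-2)
\end{equation*}
form a line. This line contains a vector with $\xi_{-k}=\bar\xi_k$ and $\|\xi-\gamma\|_2\le\eps/2$.
\end{lem}

\begin{proof}
The real function
\begin{equation*}
F(\phi)=\sum_k\gamma_ke^{ik\phi}=\sin p\phi+\eps\sum_{k\text{ inner}}(\cos p\phi-\cos k\phi)
\end{equation*}
differs from $\sin p\phi$ by less than $2d\eps$. So it has zeros $\phi_0=0,\phi_1,\dots,\phi_{d-2}$ with $|p\phi_l-l\pi|\le\pi d\eps$. Let $h_l$ be an integer nearest to $K\phi_l/2\pi$ and put $j_l=h_lN_0$. The number $K\phi_l/2\pi$ is within $K/(100d(d-1))$ of $Kl/(d-1)$. So the $h_l$ are distinct, and $2\le h_l\le K-2$ for $l\ge1$.

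Consider the $(d-1)\times d$ matrices
\begin{equation*}
A_0=\big(e^{2\pi ikl/(d-1)}\big)_{l,k},\qquad A=\big(e^{ik\phi_l}\big)_{l,k},\qquad B=\big(z_k^{j_l}\big)_{l,k}.
\end{equation*}
Deleting the last column of $A_0$ leaves orthogonal rows of length $\sqrt{d-1}$. So the smallest singular value of $A_0$ is at least $1$. The entries of $A-A_0$ have modulus at most $\pi d\eps$, whence $\|A-A_0\|\le\pi/100$ in the operator norm. By \eqref{e:approx},
\begin{equation*}
|h_l\al_k-k\phi_l|\le h_l\Big|\al_k-\frac{2\pi k}K\Big|+|k|\,\Big|\frac{2\pi h_l}K-\phi_l\Big|\le\frac{5d}K,
\end{equation*}
so $\|B-A\|\le5d^2/K$. Hence $B$ has rank $d-1$, and its smallest singular value is at least $1/2$.

Let $\xi$ be the orthogonal projection of $\gamma$ to $\ker B$. Since $A\gamma=0$,
\begin{equation*}
\|\xi-\gamma\|_2\le2\|B\gamma\|_2\le10d^2/K\le\eps/2 .
\end{equation*}
The antilinear isometry $(v_k)\mapsto(\bar v_{-k})$ preserves $\ker B$ and fixes $\gamma$, so it fixes $\xi$.
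\end{proof}

For $0<|j|\le N_0$ the tuple $J(j)=(j_0,\dots,j_{d-2},j)$ is admissible.

\begin{prop}\label{p:root}
Let $M\ge1$ and $N=RM\le N_0$, where $R\ge3$ is odd. Let $\delta>0$ satisfy $30dR\sqrt\delta\le1$. Suppose that a normalized $z$ passes $\J_0$ and the four tuples
\begin{equation}\label{e:four}
J(M),\qquad J(M-N),\qquad J(-M),\qquad J(N-M).
\end{equation}
If $|\arg z_k^N|\le\delta$ for all $k$, then $\arg z_k^N=R\arg z_k^M$ for all $k$.
\end{prop}

\begin{proof}
Take $\xi$ from Lemma~\ref{l:form}. Then $\|\xi\|_1\le2$, and $f(j)=\sum_k\xi_kz_k^j$ is real. Expanding along the last column shows that $D_{J(j)}(z)$ is $f(j)$ times a factor independent of $j$. By \eqref{e:sines} with $t=1$, the sign of $D_{J(j)}(z^+)$ is a constant times the sign of $j$, for $0<|j|\le N_0$. So $f(M)$ and $f(M-N)$ have opposite signs, and
\begin{equation*}
|f(M)|\le|f(M)-f(M-N)|\le2\delta .
\end{equation*}
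In the same way $|f(-M)|\le2\delta$.

Write $\xi_k=a_k+ib_k$ and $y_k=\arg z_k^M$. Then $f(\pm M)=\sum a_k\cos y_k\mp\sum b_k\sin y_k$, and $f(0)=0$. Therefore
\begin{equation}\label{e:evenodd}
\sum_ka_k=0,\qquad\Big|\sum_ka_k\cos y_k\Big|\le2\delta,\qquad\Big|\sum_kb_k\sin y_k\Big|\le2\delta .
\end{equation}
In each sum the terms for $k$ and $-k$ agree. The bound on $\xi-\gamma$ gives $a_k\le-\eps/2$ and $|b_k|\le\eps/2$ for inner $k$, as well as $|a_p|\le d\eps/2$ and $|b_p|\ge0.49$.

Choose $\sigma=\pm1$ with $\sigma\cos y_p\ge0$. Put
\begin{equation*}
v_k=1-\sigma\cos y_k\ge0,\qquad U=\sum_{k\text{ inner}}v_k .
\end{equation*}
Note that $\sin^2y_k\le2v_k$ for all $k$, and that $v_p\le\sin^2y_p$. The first two relations in \eqref{e:evenodd} give $|\sum a_kv_k|\le2\delta$. Hence $\frac\eps2U\le d\eps v_p+2\delta$, that is,
\begin{equation}\label{e:U}
U\le2dv_p+400d^2\delta .
\end{equation}
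The third relation and the Cauchy--Schwarz inequality give $0.98|\sin y_p|\le\frac\eps2\sqrt{2dU}+2\delta$. Thus
\begin{equation}\label{e:vp}
v_p\le2\eps^2dU+9\delta^2 .
\end{equation}
Since $4\eps^2d^2\le10^{-4}$ and $\delta\le1$, substituting \eqref{e:vp} into \eqref{e:U} yields $U\le410d^2\delta$, and then $v_p\le10\delta$. So $v_k\le410d^2\delta$ for every $k$.

Let $\psi_k=\arg(\sigma z_k^M)$. From $v_k=1-\cos\psi_k\ge2\psi_k^2/\pi^2$ we get $|\psi_k|\le45d\sqrt\delta$, and so $R|\psi_k|\le3/2<\pi/2$. As $R$ is odd, $\sigma z_k^N=e^{iR\psi_k}$. Both this number and $z_k^N$ have positive real part. Hence $\sigma=1$ and $\arg z_k^N=R\psi_k=Ry_k$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(1)}
If $n<Q$, Proposition~\ref{p:logn} gives
\begin{equation*}
\tau(d,n)\le(d+1)(18+4\log_2d)\le6d\log d+30d .
\end{equation*}
So let $n\ge Q$. For $N$ dividing $N_0$ put
\begin{equation*}
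\delta(N)=\frac{\pi dN}{KN_0},\qquad X(N)=\frac1{8100\,d^2\,\delta(N)} .
\end{equation*}
Then $e<X(N_0)\le X(N)\le n$, and the condition $30dR\sqrt{\delta(N)}\le1$ reads $R\le3\sqrt{X(N)}$.

We define a sequence $N_0>N_1>\dots>N_m=1$ of powers of $3$. If $N_a>1$, let $R_a$ be the largest power of $3$ not exceeding $\min(N_a,3\sqrt{X(N_a)})$, and put $N_{a+1}=N_a/R_a$. Except possibly at the last step we have $R_a>\sqrt{X(N_a)}$, so that $X(N_{a+1})\ge X(N_a)^{3/2}$. Therefore
\begin{equation*}
m\le1+\frac{\log\log n}{\log(3/2)},\qquad\text{and so}\qquad4m\le10\log\log n+4 .
\end{equation*}
Let $\J$ consist of $\J_0$ and the tuples \eqref{e:four} for $(N,M)=(N_a,N_{a+1})$, $0\le a<m$.

Let $z$ be normalized and pass $\J$. We claim that $\arg z_k^{N_a}=\al_kN_a/N_0$ for all $a$ and $k$. This holds for $a=0$. If it holds for $a<m$, then $|\arg z_k^{N_a}|\le\delta(N_a)$ by \eqref{e:approx}, and Proposition~\ref{p:root} gives it for $a+1$. Thus $\arg z_k=\al_k/N_0$, and so $\arg z_k^r=r\al_k/N_0$. The first relation in \eqref{e:approx} now says that $n\arg z_k=2\pi k$. Hence $z=z^+$. By Lemma~\ref{l:reduce},
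\begin{equation*}
\tau(d,n)\le4d\log_2d+23d+10\log\log n+6\le10\log\log n+6d\log d+30d .
\end{equation*}
This completes the proof. \qed

\section{A lower bound}\label{s:lower}

To defeat a short test we use the tuples $(z^+)^t$. By \eqref{e:sines}, each Schubert inequality becomes a condition on the sign of a product of sines.

\begin{prop}\label{p:parity}
Let $\Omega_1,\dots,\Omega_m$ be lists of at most $L\ge1$ numbers in $(0,\frac12]$, with repetitions allowed, and put $W=m+1$. There is an odd integer $t>1$ such that
\begin{equation*}
\log t\le WL\log(48W)\,(1+L)^{2W}\qquad\text{and}\qquad\prod_{\omega\in\Omega_j}\sin(\pi t\omega)>0\quad\text{for all $j$.}
\end{equation*}
\end{prop}

\begin{proof}
Let $\Omega$ be the set of all numbers in the lists. We construct $W$ increments of $t$ that change the signs of disjoint groups of sines. Some combination of them will then change no product.

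\emph{The scales.} Put $T_0=1$. Given $T_{a-1}$, define
\begin{equation*}
\Phi_a(T)=3W\prod_{\omega\in\Omega,\ T\omega>1/2}24W\min(T_{a-1},1/\omega).
\end{equation*}
This function of $T$ is nondecreasing and takes finitely many values. Also $\Phi_a(T_{a-1})\ge T_{a-1}$. This is clear for $a=1$, and for $a>1$ it follows by induction from $\Phi_a\ge\Phi_{a-1}$. So iterating $\Phi_a$ from $T_{a-1}$ leads to a fixed point $T_a\ge T_{a-1}$. For $1\le a\le W$ let
\begin{equation*}
G_a=\{\omega\in\Omega\mid T_{a-1}\omega\le\tfrac12<T_a\omega\},\qquad g_a=|G_a| .
\end{equation*}

\emph{The increments.} Fix $a$, and let $\omega\in G_1\cup\dots\cup G_a$. Put $\eta=\omega/(2W)$ and $\Lambda=\lceil4WT_{a-1}\rceil+1$. For an integer $w$, write the residue of $2w\omega$ modulo $2$ as $h/2+x$ with $h\in\{0,1,2,3\}$ and $0\le x<\frac12$. Give $w$ the color $(h,\lfloor x/\eta\rfloor\bmod\Lambda)$. The number of colors is at most
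\begin{equation*}
4\min(4WT_{a-1}+2,\ W/\omega+1)\le24W\min(T_{a-1},1/\omega).
\end{equation*}
Since $T_a=\Phi_a(T_a)$, two integers in $[0,T_a/(3W)]$ have the same color for all these $\omega$. Let $w_a\ge1$ be their difference. Then for each such $\omega$ we have $2w_a\omega\equiv y_a(\omega)\pmod2$, where
\begin{equation}\label{e:dich}
|y_a(\omega)|<\frac\omega{2W}\qquad\text{or}\qquad2T_{a-1}\omega<|y_a(\omega)|<\frac12 .
\end{equation}
If $\omega\in G_b$ with $b<a$, then $2T_{a-1}\omega>1$, so the first alternative holds. Note also that $1+2(w_1+\dots+w_a)\le1+\frac23T_a\le T_a$.

\emph{The signs.} Put $\epsilon_a(\omega)=-1$ if $\omega\in G_a$, the second alternative of \eqref{e:dich} holds, and $y_a(\omega)<0$. Put $\epsilon_a(\omega)=1$ for all other $\omega\in\Omega$. For $A\subset\{1,\dots,W\}$ let $t_A=1+2\sum_{a\in A}w_a$. We claim that $\sin(\pi t_A\omega)$ is nonzero, with sign $\prod_{a\in A}\epsilon_a(\omega)$.

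If $\omega$ lies in no $G_a$, then $0<t_A\omega\le T_W\omega\le\frac12$, and the claim holds. Let $\omega\in G_a$, and split $t_A\omega$ into its terms. The term $\omega$ and the terms with index less than $a$ add up to a number in $[\omega,T_{a-1}\omega]$. The terms with index at least $a$ that satisfy the first alternative of \eqref{e:dich} contribute less than $\omega/2$ in absolute value, modulo $2$. Together these give a number $x$ with $0<x<2T_{a-1}\omega\le1$. If there is no other term, the sine is positive. Otherwise $a\in A$ and the second alternative holds for $y_a(\omega)$. Then $t_A\omega\equiv y_a(\omega)+x\pmod 2$ with $0<x<|y_a(\omega)|<\frac12$, so the sine has the sign of $y_a(\omega)$. This proves the claim.

The $m+1$ vectors $\big(\prod_{\omega\in\Omega_j}\epsilon_a(\omega)\big)_{j=1}^m$ lie in $\{\pm1\}^m$. So there is a nonempty set $A$ of indices $a$ over which their product is trivial. Then $t=t_A$ is odd, $1<t\le T_W$, and all $m$ products of sines are positive.

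\emph{The size of $T_W$.} Put $B_0=WL\log(48W)$ and $B_a=B_0+\sum_{b\le a}g_b\log T_b$. We have $|\Omega|\le mL$, and $1/\omega<2T_b$ for $\omega\in G_b$. So $T_a=\Phi_a(T_a)$ gives
\begin{equation*}
\log T_a\le B_{a-1}+g_a\log T_{a-1}\le B_a .
\end{equation*}
Using this for $a-1$ as well, we get $\log T_a\le(1+g_a)B_{a-1}$, and hence $B_a\le(1+g_a)^2B_{a-1}$. Since $\sum g_a\le WL$, the inequality of arithmetic and geometric means gives $\log T_W\le B_W\le B_0(1+L)^{2W}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(2)}
Let $\la^{(1)},\dots,\la^{(m)}\in\Sh(d,c)$. Write each $S_{\la^{(j)}}$ as $D_J$, where $J$ is increasing with entries in $[0,n-1]$. Let $\Omega_j$ list the $L=\binom d2$ differences of the entries of $J$, divided by $n$. For odd $t$ we have $\sin(\pi t(1-\omega))=\sin(\pi t\omega)$, so we may replace any $\omega>\frac12$ by $1-\omega$. Take $t$ from Proposition~\ref{p:parity}. Since $1+L\le d^2/2$ and $W\log(48W)\le2\cdot4^W$, we have
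\begin{equation*}
\log t\le d^{4W+2}=d^{4m+6}.
\end{equation*}

Suppose that $\log n\ge d^{4m+7}$. Then $td\le n$. So the entries of $z=(z^+)^t$ have the distinct arguments $2\pi tk/n\in(-\pi,\pi)$, $k\in I_0$, and their $n$-th powers all equal $(-1)^{d+1}$. Thus $u(z)\in\V_{d,n}$. The denominators in \eqref{e:sines} are positive, so $s_{\la^{(j)}}(u(z))>0$ for all $j$. But $t>1$, so $z$ is not a positive multiple of $z^+$, and $u(z)$ is not totally positive.

Hence any positivity test of size $m$ satisfies $\log n<d^{4m+7}$, that is,
\begin{equation*}
m>\frac{\log\log n}{4\log d}-\frac74 .
\end{equation*}
This completes the proof. \qed

\section{Concluding remarks}\label{s:remarks}

\begin{rem}[The cyclic shift]
By \cite[Theorem 1.1]{Karp}, the fixed points of the signed cyclic shift on $Gr_d(n)$ are the row spans of the matrices $(z_k^j)_{k,\,0\le j<n}$, where $z$ consists of $d$ distinct $n$-th roots of $(-1)^{d+1}$. Their Pl\"ucker coordinates are the numbers $S_\la(z)$, up to a common factor. So the totally positive fixed point is the only one at which a certain set of at most $\tau(d,n)+1$ Pl\"ucker coordinates are nonzero and have a common argument. The tuples used in Section~\ref{s:lower} are fixed points too. Hence the lower bound of Theorem~\ref{t:main} also holds for such sets of Pl\"ucker coordinates, which makes Fraser's observation \cite[Section 6]{Fraser} quantitative.
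\end{rem}

\begin{rem}[The dependence on $d$]
For fixed $d\ge2$, Theorem~\ref{t:main} gives
\begin{equation*}
\frac1{4\log d}\le\liminf_{n\to\infty}\frac{\tau(d,n)}{\log\log n}\le\limsup_{n\to\infty}\frac{\tau(d,n)}{\log\log n}\le10 .
\end{equation*}
We have not been able to decide whether the left side can be replaced by a positive absolute constant. Nor do we know whether the term of order $d\log d$ is needed. When $d$ is comparable to $n$, our upper bound replaces the order $n^2$ of Theorem~\ref{t:Rietsch}(3) by $n\log n$, and the proof of Proposition~\ref{p:logn} gives $\tau(d,2d)\le d+1$. In that range our lower bound gives no information.
\end{rem}

\end{document}
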